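# Probing a Kerr lens of arbitrary spin with microlensed gravitational waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gravitational wave (GW) diffracted by a compact object carries information about that object. Existing forecasts for measuring the spin of such a lens keep only the term linear in spin in the lensing potential. In this work, we compute the weak-field microlensed waveform of a Kerr lens to all orders in spin and at any inclination. The lens acts as a point mass at one focus of an elliptical shadow, and we obtain its magnification function as a convergent series with an explicit error bound. An edge-on Kerr naked singularity, the orientation used in the earlier forecasts, gives exactly the waveform of a non-rotating lens, whatever its spin. For a generic orientation and an opaque shadow, we prove that the magnification function on any frequency band uniquely determines the redshifted mass, the spin in units of the Einstein radius, and the inclination, with a non-singular Fisher matrix. We also derive the detection threshold for small spins, allowing for correlations with all source parameters. It scales as the inverse square root of the signal-to-noise ratio (SNR).

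## I. Introduction

GWs passing a compact object are diffracted when their wavelength is comparable to its gravitational radius [1]. Searches have not yet found a confident example of this microlensing [2]. A detection would measure the mass of the lens, and it is natural to ask whether it would also measure the spin.

Baraldo, Hosoya and Nakamura [3] and Asada and Kasai [4] observed that, at linear order, spin only displaces the lens. Bonga, Feldbrugge and Ribes Metidieri [5] kept the linear potential inside the diffraction integral without further expansion, and found new fringes and up to five images. Prabhu, Deka, Chakraborty and Kapadia [6] used that potential for parameter estimation. They concluded that black-hole spins are out of reach, but that the much larger spins of naked singularities could be measured with the Einstein Telescope. Their waveforms are numerical, assume slow rotation, and have the spin in the lens plane. Recent strong-field calculations [7, 8] treat black holes, and so do not cover these large spins.

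Several ingredients needed to go beyond slow rotation are known from other settings. At first order in $G$ and all orders in spin, the phase of a massless probe far from a Kerr source is that of a displaced point mass [9–11]. Balasin and Nachbagauer found that the boosted Kerr source is supported on an ellipse [12]. The rays that enter the ring of a naked singularity have been studied in connection with shadows [13]. Diffraction by opaque or absorbing spherical lenses has also been considered [14, 15].

In this work, we combine these ingredients and solve the resulting inference problem. The new results are:

1. an analytic magnification function for every spin and inclination;
2. an upper bound on the spin signal, and its exact small-spin limit when all source parameters are free;
3. a global uniqueness theorem for the lens parameters.

The second result shows that the forecast of Ref. [6] does not apply to a Kerr naked singularity in the orientation studied there. The third shows that almost any other orientation allows the inclination to be recovered together with the spin.

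Section II derives the lensing potential and the magnification function. Section III gives the constraints on the spin, and Section IV summarizes them. The appendices complete the uniqueness proof. We set $G=c=1$.

## II. Lensing magnification due to a Kerr lens

We first state the approximations. We then derive the potential, compare it with the slow-rotation one, and evaluate the diffraction integral.

### A. The diffraction integral

We work in the same framework as Refs. [5, 6]: a thin lens, first order in the lens mass $M_\ell$, and scalar Fresnel–Kirchhoff diffraction. The lensed signal is $h_\ell=Fh$, where $h(f)$ is the unlensed signal and [1]

$$
F=\frac{w}{2\pi i}\int d^2x\,e^{iw\tau},\qquad \tau=\tfrac12|\vec x-\vec y|^2-\psi(\vec x). \tag{1}
$$

Here $w=8\pi M_zf$ and $M_z=(1+z_\ell)M_\ell$. The lens-plane position $\vec x=\vec\xi/\xi_0$ and the projected source position $\vec y$ are in units of the Einstein radius $\xi_0=(4M_\ell D_\ell D_{\ell s}/D_s)^{1/2}$, where the $D$'s are the usual angular diameter distances. The gravitational time delay is $-4M_\ell\psi$ up to a constant.

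Let $\vec a=\vec J/M_\ell$ and $\hat a=a/\xi_0$. The regime of interest is $M_\ell/\xi_0\to0$ at fixed $w$ and $\hat a$, so that $a\gg M_\ell$. For a $300M_\odot$ lens at a cosmological distance, $M_\ell/\xi_0\sim10^{-10}$. We make no expansion in $\hat a$. Below, "exact" means exact within this framework.

### B. Lensing potential to all orders in spin

We take the metric to be Kerr for Boyer–Lindquist radius $r>r_0\ge0$. The case $r_0=0$ is the naked singularity, and $r_0>0$ describes a superspinar [16] with a surface.

For a ray of unit energy, axial angular momentum $L$ and Carter constant $Q$ [17],

$$
\Sigma\, g^{\mu\nu}p_\mu p_\nu=\Delta p_r^2-\frac{(u-aL)^2}{\Delta}+Q+(L-a)^2=0, \tag{2}
$$

where $u=r^2+a^2$, $\Delta=u-2M_\ell r$ and $\Sigma=r^2+a^2\cos^2\theta$. At $M_\ell=0$ this is flat space in oblate spheroidal coordinates, and rays are straight lines.

Let $\hat n$ be the direction of propagation and $\iota$ its angle to the spin axis. Nothing below changes under $\iota\to\pi-\iota$, so we take $0\le\iota\le\pi/2$. Choose the $\xi_1$ axis along $\hat n\times\vec a$. Evaluating the constants at infinity gives

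$$
L=\xi_1\sin\iota,\qquad Q=\xi^2-L^2-a^2\cos^2\iota .
$$

Along the line, with path length $l$, Eq. (2) gives $\Sigma\,dr/dl=up_r=\pm\sqrt R$, where

$$
R=(u+aL)^2-Ku,\qquad K\equiv Q+(L+a)^2=|\vec\xi-\vec a\times\hat n|^2. \tag{3}
$$

The first-order delay is $\delta t=-\frac12\int\delta g^{\mu\nu}p_\mu p_\nu\,dl$. The mass enters Eq. (2) only through $\Delta$. Each of the ingoing and outgoing legs therefore contributes

$$
M_\ell\int\frac{R+(u-aL)^2}{2u^2\sqrt R}\,du
=M_\ell\left[\ln\frac{(u+aL+\sqrt R)^2}{u}-\frac{\sqrt R}{u}\right]. \tag{4}
$$

To check the primitive, use Eq. (3). The logarithm has derivative $(u-aL)/(u\sqrt R)$, and the derivative of $\sqrt R/u$ is that same quantity minus the integrand.

At large $u$ the bracket tends to $\ln 4u-1$, which does not depend on $\vec\xi$. At a turning point $R=0$, and the bracket equals $\ln K$. Every ray that misses the surface $r=r_0$ has such a turning point. For these rays $\delta t=\text{const}-2M_\ell\ln K$, that is,

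$$
\psi=\ln|\vec x-\vec\alpha|,\qquad \vec\alpha=\frac{\vec a\times\hat n}{\xi_0}. \tag{5}
$$

This agrees with the known eikonal phase [10, 11], and the derivation shows that it holds right up to the surface.

The surface $r=r_0$ is a spheroid with equatorial radius $(a^2+r_0^2)^{1/2}$ and polar radius $r_0$. Its projection along $\hat n$ is an ellipse $E$, which we call the shadow. With $\hat r_0=r_0/\xi_0$, its semi-axes along $\xi_1$ and $\xi_2$ are

$$
A=\sqrt{\hat a^2+\hat r_0^2},\qquad B=\sqrt{\hat a^2\cos^2\iota+\hat r_0^2}. \tag{6}
$$

Its eccentricity $\varepsilon$ satisfies

$$
A\varepsilon=\hat a\sin\iota=|\vec\alpha|. \tag{7}
$$

Thus **the effective point mass lies at a focus of the shadow**, for every $r_0$.

Our main model is an *opaque* shadow, in which $E$ is removed from the integral (1). It describes an absorbing surface. It also describes the analytically extended naked singularity, because rays that cross the disk $r=0$ continue into the region $r<0$.

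More generally, we call the interior *passive* if $e^{-iw\psi}$ is replaced on $E$ by any function of modulus at most one. An example is Israel's disk [18], in which the two faces of $r=0$ are identified. Evaluating Eq. (4) at $u=a^2$ gives, up to a constant,

$$
\psi=\ln\left(a+L+\sqrt{-Q}\right)-\frac{\sqrt{-Q}}{2a}\quad\text{on }E .
$$

For $\iota=0$ this reproduces the Balasin–Nachbagauer profile, as quoted in Eq. (3.19) of Ref. [11].

### C. Images and the slow-rotation potential

Outside $E$ the lens equation is that of a point mass. An opaque Kerr lens therefore forms at most two geometric images. The three- and five-image configurations of Refs. [5, 6] do not occur.

To see where they come from, let $\vartheta$ be the angle between $\vec x$ and $\vec\alpha$. For $x>\alpha$,

$$
\ln|\vec x-\vec\alpha|=\ln x-\frac{\vec\alpha\cdot\vec x}{x^2}-\sum_{n\ge2}\frac{\alpha^n\cos n\vartheta}{n\,x^n}. \tag{8}
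$$

The slow-rotation potential consists of the first two terms. Reference [5] regarded the remaining sum as an artifact of shifting the origin. For a Kerr lens it is physical, and is supplied by the higher multipole moments.

For instance, a mass quadrupole $M_2$ contributes $-M_2P_2(\cos\theta)/r^3$ to the Newtonian potential. Its projection adds $M_2\sin^2\iota\cos2\vartheta/(2M_\ell\xi_0^2x^2)$ to $\psi$. The Kerr value $M_2=-M_\ell a^2$ gives exactly the $n=2$ term of Eq. (8).

The slow-rotation templates thus describe an object whose quadrupole and higher moments vanish. Their leading departure from a displaced point mass is of order $\hat a^2$ and measures $M_2+M_\ell a^2$. This combination is zero for Kerr.

### D. Analytic calculation of the magnification function

From now on we measure $\vec x$ from the focus $\vec\alpha$. The source is then at $\vec s=\vec y-\vec\alpha$, and

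$$
\tau=\tfrac12|\vec x-\vec s|^2-\ln x .
$$

Let $\phi$ be the angle between $\vec s$ and the direction from the focus to the centre of $E$. For an opaque shadow,

$$
F=F_0(w,s)-\frac{w}{2\pi i}S(w),\qquad S(w)=\int_E d^2x\,e^{iw\tau}. \tag{9}
$$

With $\lambda=iw/2$, the point-lens function is [1]

$$
F_0=(-\lambda)^{\lambda}\,\Gamma(1-\lambda)\,{}_1F_1(\lambda;1;\lambda s^2). \tag{10}
$$

Assume $B>0$ and set $q=\sqrt{(A-B)/(A+B)}$. Because the origin is a focus, the rim of $E$ has the polar equation

$$
x_E(\varphi)=\frac{B^2/A}{1-\varepsilon\cos\varphi}=\frac{2B^2}{A+B}\,\left|1-qe^{i\varphi}\right|^{-2}. \tag{11}
$$

Write $e^{iw\tau}=e^{\lambda s^2}x^{-iw}\,e^{\lambda x^2-2\lambda sx\cos(\varphi-\phi)}$. Expanding in Bessel functions and collecting powers of $x$ turns the last factor into

$$
\sum_{m,n\ge0}c_{mn}\,x^{m+2n}\cos m(\varphi-\phi),\qquad
c_{mn}=(2-\delta_{m0})\frac{\lambda^n(-\lambda s)^m}{(m+n)!}L_n^{(m)}(-\lambda s^2),
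$$

where $L_n^{(m)}$ is a Laguerre polynomial. The radial integral of each term is $x_E^\mu/\mu$, with $\mu=2+m+2n-iw$. The angular integral follows from the binomial series of $(1-qe^{\pm i\varphi})^{-\mu}$. The result is

$$
\boxed{\,F=F_0+iw\,e^{\lambda s^2}\sum_{m,n\ge0}c_{mn}\cos(m\phi)\,
\frac{(\mu)_m\,q^m}{\mu\,m!}\left(\frac{2B^2}{A+B}\right)^{\mu}{}_2F_1(\mu,\mu+m;m+1;q^2)\,} \tag{12}
$$

where $(\mu)_m$ is the rising factorial.

The expansion in $x$ is majorized term by term by that of $\exp[w(x^2/2+sx)]$, and $x\le2A$ on $E$. The series therefore converges absolutely for all $w>0$ and all spins. For any $\beta\ge1$, the terms with $m+2n\ge N$ contribute at most

$$
\tfrac12\,wAB\,\beta^{-N}\exp\left[2w\beta A(\beta A+s)\right]. \tag{13}
$$

By Laplace's integral for the Legendre function, the $m=n=0$ term is

$$
F_1=\frac{iw}{2-iw}\,e^{iws^2/2}\,B^{2-iw}\,P_{1-iw}(A/B). \tag{14}
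$$

For small $B$ at fixed eccentricity, this is a weak echo delayed by about $4M_z\ln(1/B)$.

## III. Constraints on the spin from lensing observations

We assume stationary Gaussian noise with spectrum $S_n$ on a finite band. The inner product is $\langle h_1,h_2\rangle=4\,\mathrm{Re}\int h_1^*h_2\,df/S_n$. Let $\rho=\|h\|$ be the unlensed SNR and $\bar w=\|wh\|/\|h\|$.

Let $\mathcal P$ be the set of waveforms lensed by a non-rotating point mass, with all source and lens parameters free. Any evidence for spin must come from the residual SNR

$$
\delta=\inf_{h'\in\mathcal P}\|h_\ell-h'\| ,
$$

the usual measure of distinguishability [19]. To make this precise, let $\Phi$ be the standard normal distribution function, and consider a test with false-alarm probability at most $1-\Phi(b)$ on $\mathcal P$. By the Neyman–Pearson lemma, it detects $h_\ell$ with probability at most $\Phi(\delta-b)$.

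### A. Upper bound and the edge-on degeneracy

The integrands of $F$ and $F_0$ agree outside $E$, whose area is $\pi AB$. Inside $E$ they differ in modulus by at most two for a passive interior, and by one for an opaque interior. Since $h_0=F_0(w,s)h$ belongs to $\mathcal P$, we obtain the following bound.

**Result 1.** *For any passive interior, $|F-F_0|\le wAB$ and $\delta\le\rho\bar wAB$. For an opaque shadow both bounds are halved. In particular, a Kerr naked singularity obeys*

$$
\delta\le\rho\,\bar w\,\hat a^2\cos\iota . \tag{15}
$$

*If its spin lies in the lens plane, then $F=F_0(w,|\vec y-\vec\alpha|)$ at every frequency and for every $\hat a$.*

Reference [6] places the spin in the lens plane. For a Kerr naked singularity in this orientation, the likelihood depends on $\hat a$ and $\vec y$ only through $s$. No SNR can then separate the spin from the source position. The forecast of Ref. [6] concerns an object with the non-Kerr multipoles described in Sec. II C.

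The combination $w\hat a^2=2\pi f(1+z_\ell)a^2D_s/(D_\ell D_{\ell s})$ does not contain the lens mass. The bound therefore compares the area of the shadow with that of a Fresnel zone. As an illustration, take an opaque shadow with $\rho=100$ and $\bar w=3$. Reaching $\delta=3$ requires $\hat a^2\cos\iota\ge0.02$. For the value $\hat a=0.22$ used in Ref. [6], this means $\iota\lesssim66^\circ$.

### B. Detection threshold with free source parameters

One might expect a change in the binary's masses or spins to absorb the shadow signal. For a small shadow this does not happen.

**Result 2.** *Suppose that near $h_0$ the set $\mathcal P$ is a finite-dimensional $C^1$ submanifold of waveform space. For an opaque naked singularity at fixed $M_z$, $s$ and $\iota<\pi/2$, as $\hat a\to0$,*

$$
\delta=\hat a^2\cos^2\iota\,\left\|\frac{w\,P_{1-iw}(\sec\iota)}{2-iw}\,h\right\|\,[1+o(1)], \tag{16}
$$

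*and the norm is nonzero.*

To prove this, use Eq. (14), together with Eq. (13) for $N=1$ and $\beta=1/A$. They give

$$
h_\ell-h_0=B^2e^{-iw\ln B}\,k+O(B^3),\qquad
k=\frac{iw}{2-iw}e^{iws^2/2}P_{1-iw}(\sec\iota)\,h ,
$$

where $k$ does not depend on $\hat a$. The function $P_{1-iw}(\sec\iota)$ is entire in $w$ and equals $\sec\iota$ at $w=0$, so $k\neq0$.

By the Riemann–Lebesgue lemma, the inner product of $e^{-iw\ln B}k$ with any fixed vector tends to zero as $B\to0$. The tangent space of $\mathcal P$ at $h_0$ is finite-dimensional, so the projection of $h_\ell-h_0$ onto it is $o(B^2)$.

Only points of $\mathcal P$ within $O(B^2)$ of $h_0$ matter for the infimum. There $\mathcal P$ departs from its tangent space by $o(B^2)$. Hence $\delta=B^2\|k\|+o(B^2)$, which is Eq. (16).

For $w\to0$, the right side of Eq. (16) approaches the opaque bound $\frac12\rho\bar w\hat a^2\cos\iota$, so the constant in that bound cannot be improved. The spin needed to reach a given $\delta$ scales as $\rho^{-1/2}$. The limit in Eq. (16) may be approached slowly, since the echo delay grows only logarithmically.

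### C. Unique recovery of the lens parameters

We next ask whether two different lenses can give the same waveform. As in Ref. [6], we fix the intrinsic source parameters and leave the amplitude, phase and arrival time free. These multiply $F$ by $Ce^{2\pi ift_c}$, with $C$ complex and nonzero. We assume that $h\neq0$ on some frequency interval in the band.

Reflection about the source direction gives the exact symmetry $\phi\to-\phi$. We call a lens *generic* if

$$
s>0,\qquad 0<\varepsilon<1,\qquad 0<\phi<\pi .
$$

Up to this reflection, only a set of measure zero is excluded.

**Result 3.** *Suppose that two generic opaque lenses satisfy $F=Ce^{2\pi ift_c}F'$ on a frequency interval. Then $C=1$, $t_c=0$, and the lenses have the same $(M_z,s,A,\varepsilon,\phi)$. The Fisher matrix for these five parameters, together with $C$ and $t_c$, is positive definite at every generic lens.*

By Eq. (7), the waveform therefore determines the projected spin $\hat a\sin\iota=A\varepsilon$, even when $r_0$ is unknown. For a naked singularity it determines both $\hat a=A$ and $\sin\iota=\varepsilon$.

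The proof of uniqueness has three steps.

*Mass and source distance.* The function $S(w)$ is holomorphic for $\mathrm{Im}\,w>-2$, and $F_0$ is analytic for $w>0$. The assumed equality therefore extends to all $f>0$. Letting $f\to0$ gives $C=1$.

Now continue once around $f=0$ on a small circle. Only the factor $(-\lambda)^\lambda$ in Eq. (10) changes, and it is multiplied by $e^{-\pi w}$. Subtracting the original equality removes the shadow terms:

$$
(e^{-\pi w}-1)F_0(w,s)=e^{2\pi ift_c}(e^{-\pi w'}-1)F_0(w',s'). \tag{17}
$$

The leading order in $f$ gives $M_z=M_z'$. After cancelling common factors, we use ${}_1F_1(\lambda;1;\lambda s^2)=1-w^2s^2/4+\dots$ to obtain $t_c=0$ and $s=s'$. It follows that $S(w)=S'(w)$.

*Eccentricity.* The function $S$ is the Fourier transform of

$$
\widetilde S(t)=\int_E d^2x\,\delta(\tau-t), \tag{18}
$$

the shadow's part of the usual time-domain magnification [20]. The two lenses thus have the same $\widetilde S$.

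Let $2\nu(t_0)$ be the number of points on the rim at which $\tau=t_0$. Appendix A proves that, for all but finitely many real $t_0$ and all small $\eta>0$, the analytic continuation of $\widetilde S$ from $t_0$ obeys

$$
\lim_{T\to\infty}\mathrm{Im}\,\widetilde S(t_0+i\eta-T)=2\nu(t_0)\ln q . \tag{19}
$$

It also proves that $\nu=1$ on some interval of $t_0$.

Choose $t_0$ in that interval for the first lens. Then $\ln q=\nu'\ln q'$ with $\nu'$ a positive integer, so $|\ln q|\ge|\ln q'|$. Exchanging the lenses gives $q=q'$, and hence $\varepsilon=\varepsilon'$.

*Size and orientation.* The first two Taylor coefficients of $S$ are

$$
S(0)=\pi A^2\sqrt{1-\varepsilon^2},\qquad
-i\frac{dS}{dw}(0)=\int_E\tau\,d^2x=c(A,\varepsilon,s)-\pi A^2B\,\varepsilon s\cos\phi , \tag{20}
$$

where $c$ does not depend on $\phi$. The first fixes $A$, and the second then fixes $\phi$. This proves uniqueness. The statement about the Fisher matrix is proved in Appendix B.

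The first step and the value of $S(0)$ do not require a generic lens. The area of an opaque shadow is therefore always determined. In particular, a spinning opaque naked singularity is exactly degenerate with a point mass if and only if it is edge-on.

## IV. Summary and Outlook

We have removed the slow-rotation restriction from weak-field GW microlensing by a Kerr lens. Outside its shadow the lens is a displaced point mass, and the spin is observable only through the offset between that mass and the centre of the shadow. Equation (12) gives the waveform for an opaque shadow without numerical integration.

An edge-on naked singularity has a shadow of zero area and cannot be distinguished from a non-rotating lens. At other inclinations the signal starts at order $\hat a^2$, with the coefficient in Eq. (16). For generic lenses the waveform fixes the spin and inclination uniquely. Converting $\hat a$ to a physical spin still requires the distances that enter $\xi_0$.

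These results have limits. We adopted the thin-lens diffraction integral and did not derive it from the wave equation near the ring. Results 2 and 3 assume an opaque shadow, and Result 3 assumes known intrinsic source parameters. Uniqueness and a non-singular Fisher matrix do not guarantee small error bars at a given SNR, and we have not performed a numerical forecast. Such a forecast, based on Eq. (12) and including a free quadrupole, is a natural next step.

## Appendix A: The eccentricity from the time-domain magnification

We prove Eq. (19) by the standard method of continuing integrals over complex level curves [21].

Take Cartesian coordinates $(X,Y)$ centred on the focus, with the source at $(s,0)$. Put $x=e^\sigma$ and $z=X+iY$. Then

$$
\tau=g(\sigma)-sX,\qquad g=\tfrac12e^{2\sigma}+\tfrac12s^2-\sigma .
$$

The rim is parametrized by the eccentric anomaly $v$:

$$
z=e^{i\phi}\left[A(\varepsilon+\cos v)+iB\sin v\right],\qquad x=A(1+\varepsilon\cos v). \tag{A1}
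$$

We write $\tau(v)$ for the delay on the rim.

**1. The level curve.** The complex curve $\tau=t$ is the double cover of the $\sigma$ plane given by

$$
s^2Y^2=s^2e^{2\sigma}-(g-t)^2 .
$$

Its branch points solve $g\pm se^\sigma=t$. A multiple root requires $e^{2\sigma}\pm se^\sigma=1$, so $e^\sigma$ is real and $\mathrm{Im}\,t\in\pi\mathbb Z$. The curve is therefore smooth for $0<\mathrm{Im}\,t<\pi$.

The condition $d\tau\wedge\omega=dX\wedge dY$ defines a holomorphic form on the curve,

$$
\omega=-\frac{e^{2\sigma}\,d\sigma}{sY}.
$$

Let $t_0$ be real and not a critical value of $\tau$, either in the plane or on the rim. This excludes finitely many values. Near $t_0$ we have $\widetilde S(t)=\int_{\gamma_t}\omega$. Here $\gamma_t$ is the part of the real level curve inside $E$, oriented as the boundary of $\{\tau<t\}$.

The end points of $\gamma_t$ are the $2\nu$ solutions $v_j$ of $\tau(v)=t$. With $\epsilon_j=\mathrm{sgn}\,\tau'(v_j)$,

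$$
\partial\gamma_t=-\sum_j\epsilon_j[v_j],\qquad\sum_j\epsilon_j=0 . \tag{A2}
$$

**2. The end points.** The derivative $\tau'(v)$ is rational in $e^{iv}$. The complex critical values of $\tau(v)$ are therefore finite in number modulo $2\pi i$. For small $\eta>0$, none has imaginary part in $(0,\eta]$.

Continue $t$ from $t_0$ to $t_0+i\eta$, and then along $t=t_0+i\eta-T$ with $T\ge0$. On the first segment, $\mathrm{Im}\,v_j$ acquires the sign $\epsilon_j$. It keeps this sign, because real $v$ would require $\mathrm{Im}\,t\in2\pi\mathbb Z$.

An end point cannot approach $x=0$, since $\mathrm{Re}\,\tau\to+\infty$ there. For large $|\mathrm{Im}\,v|$ we have $d\tau=x\,dx\,[1+O(1/x)]$, and so

$$
\frac{d(x^2)}{dT}=-2+O(1/x).
$$

Each end point therefore exists for all $T$. Since $\mathrm{Re}\,\tau\to-\infty$, it follows that

$$
\mathrm{Im}\,v_j\to\epsilon_j\infty,\qquad x_j^2=-2T\,[1+o(1)]. \tag{A3}
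$$

In particular $\mathrm{Im}\,\sigma$ stays bounded at the end points. Using $\tan v_j\to i\epsilon_j$ in Eq. (A1), we also find

$$
\left|\frac{z_j}{x_j}\right|\to q^{\epsilon_j},\qquad
\frac{X_j}{x_j}\to\frac{A\cos\phi-i\epsilon_jB\sin\phi}{A\varepsilon}. \tag{A4}
$$

The second limit is not real, because $\sin\phi\ne0$.

**3. The contour.** Choose a positive integer $k_0$ such that the end points remain in the strip $|\mathrm{Im}\,\sigma|<k_0\pi$. On its edges, $g\pm se^\sigma$ has imaginary part of modulus $k_0\pi$. At both ends of the strip it tends to infinity. No branch point can therefore enter or leave the strip. We can transport $\gamma_t$ continuously over the strip, and $\int_{\gamma_t}\omega$ is the required continuation of $\widetilde S$.

As $T\to\infty$, a branch point in the strip must have $e^{2\sigma}\simeq-2T$. In the variable $\sigma'=\sigma-\frac12\ln2T$,

$$
\frac{g\pm se^\sigma-t}{T}\to e^{2\sigma'}+1 \tag{A5}
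$$

uniformly on compact sets. The limit has simple zeros at $\sigma'=i\pi(k+\frac12)$. Near each of them lie exactly two branch points and one root $\sigma_k$ of $g=t$. By Eq. (A3), every end point approaches one of these pairs.

The branch points and end points near $\sigma_k$ satisfy $g-t=sX$, which gives

$$
\sigma-\sigma_k=s\,e^{-\sigma_k}\,\frac Xx\,[1+o(1)] .
$$

For the branch points $X/x=\pm1$. Since $e^{\sigma_k}$ is nearly imaginary, the two members of a pair are separated almost vertically, by a distance of order $T^{-1/2}$. For an end point, $X/x$ has the non-real limit in Eq. (A4).

For large $T$, join the branch points by straight segments in order of increasing imaginary part. Join each end point by a straight segment to one branch point of its pair. That segment avoids the other branch point, by Eq. (A4).

The strip retracts onto the polygon through the branch points. Hence $\gamma_t$ is homologous, with fixed end points, to an integer combination of lifts of these finitely many segments. The segments move continuously with $T$, so the integers are constant. We use this representative of $\gamma_t$.

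On it $\sigma'$ is bounded. Equation (A5) then gives $|\omega|\le\text{const}\,|d\sigma|\prod_b|\sigma-\sigma_b|^{-1/2}$, where the product runs over the branch points in the strip. Integrating along the segments,

$$
\int_{\gamma_t}|\omega|=O(\ln T). \tag{A6}
$$

**4. The limit.** Put $\tilde z=X-iY$, $Z=z-s$ and $\tilde Z=\tilde z-s$. On the curve, $z\tilde z=x^2$ and $Z\tilde Z=2(t+\sigma)$. Since $\partial_{\tilde z}\tau=\frac12(Z-1/\tilde z)$, the form can also be written as $\omega=dZ/[i(Z-1/\tilde z)]$. Equivalently,

$$
\frac{dZ}{iZ}=(1-\zeta)\,\omega,\qquad
\zeta=\frac1{Z\tilde z}=\frac{z}{Z\,x^2}=\frac{\tilde Z}{2(t+\sigma)\,\tilde z}. \tag{A7}
$$

On our contour $|x|^2$ is of order $T$, so at each point at least one of $|z|$ and $|\tilde z|$ is of order $\sqrt T$ or larger. In the first case use the second expression for $\zeta$, and otherwise use the third. Both give $\zeta=O(1/T)$, uniformly.

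The imaginary part of $dZ/(iZ)$ is the exact form $-d\ln|Z|$. Equations (A2), (A6) and (A7) therefore give

$$
\mathrm{Im}\,\widetilde S=\sum_j\epsilon_j\ln|Z_j|+O\!\left(\frac{\ln T}{T}\right).
$$

By Eqs. (A3) and (A4), $|Z_j|=\sqrt{2T}\,q^{\epsilon_j}[1+o(1)]$. The terms in $\ln T$ cancel because $\sum_j\epsilon_j=0$. The limit is $2\nu\ln q$, which proves Eq. (19).

**5. An interval with $\nu=1$.** Since $\varepsilon\sin\phi\ne0$, the map $v\mapsto(x,X)$ traces a non-degenerate ellipse once, in the half-plane $x>0$. On that half-plane $\tau=\frac12x^2-\ln x-sX+\frac12s^2$ is convex and strictly decreasing in $X$.

Suppose that two points of the rim attained the minimum of $\tau(v)$. Their midpoint in the $(x,X)$ plane would lie inside this ellipse and have no larger delay. Moving from it to the ellipse in the direction of increasing $X$ would give a smaller delay, which is a contradiction.

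The minimum is therefore attained at one point. Since $\tau(v)$ is analytic and non-constant, each $t_0$ slightly above the minimum is attained at exactly two points.

## Appendix B: Non-singularity of the Fisher matrix

The Fisher matrix is the Gram matrix of the parameter derivatives of the waveform. It suffices to show that a variation which leaves $Ce^{2\pi ift_c}F$ unchanged to first order must vanish.

The first step of Sec. III C applies to the variation as well. The limit $f\to0$ gives $\delta C=0$. Successive orders of Eq. (17) give $\delta M_z=0$, $\delta t_c=0$ and $s\,\delta s=0$. Hence $\delta S=0$, and the area of $E\cap\{\tau<t\}$ is stationary for every regular value $t$.

Write the rim as $x=p+\vec\varepsilon\cdot\vec x$, where $p=B^2/A$ and $\vec\varepsilon=\varepsilon(\cos\phi,\sin\phi)$. Equation (11) gives $\delta x_E=(x_E/p)(\delta p+\delta\vec\varepsilon\cdot\vec x)$, and Eq. (A1) gives $x_E\,d\varphi=B\,dv$.

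Take $t$ in the interval where $\nu=1$, and label the two end points $v_\pm$ by their signs $\epsilon_j$. The variation of the area is $\int x_E\,\delta x_E\,d\varphi$ between them, so

$$
\int_{v_-}^{v_+}(1+\varepsilon\cos v)(c_0+c_1\cos v+c_2\sin v)\,dv=0, \tag{B1}
$$

with $c_0=\delta p+A\varepsilon\,\delta\varepsilon$, $c_1=A\,\delta\varepsilon$ and $c_2=B\varepsilon\,\delta\phi$.

Continue this identity along the path of Appendix A. For large $|\mathrm{Im}\,v|$, a primitive of the integrand is

$$
\tfrac12\varepsilon\cos^2v\,(c_1\tan v-c_2)+O(|\cos v|+|v|).
$$

By Eq. (A3), $\cos^2v_\pm=-2T[1+o(1)]/(A\varepsilon)^2$ and $\tan v_\pm\to\pm i$. The left side of Eq. (B1) is therefore $-2ic_1T/(A^2\varepsilon)+o(T)$, which forces $\delta\varepsilon=0$.

The two relations in Eq. (20) now give $\delta A=0$ and $\sin\phi\,\delta\phi=0$. The variation vanishes, which completes the proof of Result 3.
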